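\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\QI}{\textsc{Quasigroup Isomorphism}}
\newcommand{\GpI}{\textsc{Group Isomorphism}}
\newcommand{\FOLL}{\mathsf{FOLL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sol}{\operatorname{Sol}}

\title{Near-Optimal Size and Optimal Depth for\\ Constant-Depth Quasigroup Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
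\maketitle

\begin{abstract}
Collins, Grochow, Levet, and Wei\ss{} (\emph{TheoretiCS}, 2025) showed that isomorphism of quasigroups of order $n$, given by multiplication tables, has circuits of depth $4$ and size $2^{O(\log^2 n)}$. We determine how far each of these two parameters can be lowered.
\begin{itemize}
\item Depth-$d$ circuits need size $2^{\Omega(\log^2 n/(d^3(\log\log n)^4))}$. Hence at every constant depth $d\ge4$ the optimal size is $2^{(\log n)^{2-o(1)}}$. Polynomial size requires depth $(\log n)^{1/3-o(1)}$, so the problem is not in $\FOLL$. The same lower bounds hold for isotopy of Latin squares.
\item The least depth that admits quasipolynomial size is exactly $3$. We give depth-$3$ circuits of size $2^{O(\log^3 n)}$ for quasigroups, and of size $2^{O(\log^2 n)}$ for groups.
\end{itemize}
The lower bounds are unconditional. They show that the running time $2^{O((\log n)^{2-\varepsilon})}$ recently obtained by Chen and Li cannot be matched by the size of constant-depth circuits. Our main tool is a switching lemma for sparse samples from a union of random curves.
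\end{abstract}

\section{Introduction}

\QI{} asks whether two Latin squares of order $n$, read as multiplication tables, define isomorphic algebras. It contains \GpI{} as a special case. Since a quasigroup has $O(\log n)$ generators, one can solve it in time $n^{O(\log n)}$ by trying all images of a generating set \cite{Mil78}.

This search is highly parallel. Chattopadhyay, Tor\'an, and Wagner \cite{CTW13} carried it out with $O(\log^2 n)$ nondeterministic bits followed by a polynomial-size circuit of depth $O(\log\log n)$, that is, in $\exists^{\log^2 n}\FOLL$. The main theorem of Collins, Grochow, Levet, and Wei\ss{} \cite{CGLW25} gives circuits of depth $4$ and size $n^{O(\log n)}$. Sequential algorithms have since moved past this bound: Chen and Li \cite{CL26} need only time $n^{O((\log n)^{1-\varepsilon})}$, for some $\varepsilon>0$. One is led to ask:
\begin{quote}
Can constant-depth circuits do substantially better than enumerating generators?
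\end{quote}

For quasigroups they cannot. Let $S_d(n)$ be the least $S$ such that, for every order at most $n$, some circuit of depth $d$ and size at most $S$ decides \QI{}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $2\le d\le(\log n)^{1/3}$,
\[
S_d(n)\ \ge\ n^{\,c\log n/(d^3(\log\log n)^4)}.
\]
The same bound holds for \textsc{Latin Square Isotopy}.
\end{theorem}

The power of $\log n$ in this bound does not deteriorate as the depth grows. The following consequences are immediate, using \cite{CGLW25} for the upper bound in (a).

\begin{corollary}
The following hold, even for nonuniform circuits.
\begin{enumerate}
\item[(a)] For every fixed $d\ge4$, we have $\Omega(\log^2n/(\log\log n)^4)\le\log S_d(n)\le O(\log^2n)$.
\item[(b)] Polynomial-size circuits for \QI{} require depth $\Omega((\log n)^{1/3}/(\log\log n)^{4/3})$. In particular, the problem is not in $\FOLL$.
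\item[(c)] For every $\varepsilon>0$, \QI{} is not in $\exists^{\log^{2-\varepsilon}n}\FOLL$.
\end{enumerate}
\end{corollary}

Thus the exponent $2$ is optimal both in the size bound $2^{O(\log^2n)}$ of \cite{CGLW25} and in the nondeterminism bound of \cite{CTW13}. We do not obtain the exact bound $n^{\Omega(\log n)}$: a factor $(\log\log n)^4$ in the exponent remains. Our hard instances are not groups, so it also remains open whether \GpI{} is in $\mathsf{AC}^0$.

\paragraph{Optimal depth.} The depth in \cite{CGLW25} can be lowered by exactly one.

\begin{theorem}\label{thm:depth}
\leavevmode
\begin{enumerate}
\item[(a)] \QI{} has depth-$3$ circuits of size $n^{O(\log^2n)}$ and bottom fan-in $O(\log^3n)$.
\item[(b)] \GpI{} has depth-$3$ circuits of size $n^{O(\log n)}$ and bottom fan-in $O(\log^2n)$.
\item[(c)] DNFs and CNFs for \QI{} require size $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

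Grochow, Karde\c{s}, and Levet \cite{GKL26} had already reached depth $3$, with quasipolynomial size and polylogarithmic bottom fan-in, for groups. Part (a) extends this to all quasigroups. Part (b) keeps the size bound of \cite{CGLW25}; unlike the circuits of \cite{GKL26}, those in (b) are nonuniform. Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Inputs}&\textbf{Depth}&\textbf{Size}&\textbf{Source}\\\hline
Quasigroups&$O(\log\log n)$&$n^{O(\log n)}$&\cite{CTW13}\\
Quasigroups&$4$&$n^{O(\log n)}$&\cite{CGLW25}\\
Groups&$3$&quasipolynomial upper bound&\cite{GKL26}\\
Groups&$2$&quasipolynomial lower bound&\cite{GKL26}\\\hline
Groups&$3$&$n^{O(\log n)}$&Theorem~\ref{thm:depth}\\
Quasigroups&$3$&$n^{O(\log^2n)}$&Theorem~\ref{thm:depth}\\
Quasigroups&$2$&$2^{\Omega(n)}$&Theorem~\ref{thm:depth}\\
Quasigroups&$d$&$n^{\Omega(\log n/(d^3(\log\log n)^4))}$&Theorem~\ref{thm:main}\\\hline
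\end{tabular}
\caption{Small-depth circuit bounds for isomorphism of multiplication tables.}\label{tab}
\end{table}

\subsection{Methods}

A pair of quasigroups of order $4q^{3b}$ can encode a system of equations $\lambda^{\mathsf T}Au=0$ in an unknown $b\times b$ matrix $A$ over $\F_q$. Such a system can say that a polynomial vanishes on a given set of points. Our points come from $R$ random curves of degree less than $k$, each sampled much more sparsely than the one before. Some nonzero polynomial vanishes on all the curves, but none survives the addition of a still sparser set of uniformly random points. Intuitively, a circuit must learn the denser curves before it can locate the sparser points, and each layer of gates learns only a few curves. Interpolation through a union of curves is familiar from Ar, Lipton, Rubinfeld, and Sudan \cite{ALRS98}.

To make this precise we fix the curves one at a time. There are two difficulties. First, a random curve is only $k$-wise independent, and we must handle circuits of size $k^{\Omega(k)}$. Second, the sample is so sparse that gates do not simplify to shallow decision trees. We work instead with certificates that require a few points to be present and a light family of sets to be absent. Fixing one curve halves the width of these certificates, and fixing $O(\log k)$ curves handles a layer of gates.

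Several ingredients are borrowed. Light families are the small families of Talagrand \cite{Tal10}. Width reduction by successive samples comes from the work on sunflowers and thresholds in \cite{ALWZ21,PP24}. We use density restoration as in \cite{GPW20}, and a moment bound in the spirit of Kim and Vu \cite{KV00}.

For the upper bounds we remove the innermost quantifier of \cite{CGLW25}, which checks that a parametrization of the quasigroup is onto. We replace it by a bound on the number of preimages, which is a universal statement. This use of hashing goes back to Sipser \cite{Sip83}.

\subsection{Prior work}

\paragraph{Isomorphism testing.} The closest work is \cite{GKL26}. Besides the upper bound above, which uses composition series, short presentations, and cohomology, it proves quasipolynomial lower bounds for \GpI{} against depth-$2$ circuits and CNFs of parities. We know of no published superpolynomial lower bound for either isomorphism problem against general circuits of depth $3$ or more. Chen and Li \cite{CL26} report that polynomial-time algorithms have been proposed by Qiao and Zhang for groups and by Zhao for quasigroups. Our results neither use nor conflict with those proposals.

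\paragraph{Restrictions with limited independence.} Pseudorandom restrictions originate with Ajtai and Wigderson \cite{AW85}; see \cite{Lyu22} for a recent derandomization of H\aa stad's switching lemma \cite{Has86}. Sunflower lemmas under limited independence were proved by Cavalar, Fabris, Mukhopadhyay, Srinivasan, and Yehudayoff \cite{CFMSY26}, also by the method of moments, and by Sheshadri \cite{She26}. They are applied there to monotone circuits; see also the monotone lower bound for a rank problem in \cite{CFMSY25}. Because our circuits have negations, we must also control the sets that are required to be absent.

\section{Preliminaries}

\subsection{Algebra and Combinatorics}

Logarithms are to base $2$, and $[P]$ is $1$ or $0$ according as $P$ holds or not. A set \emph{avoids} a family of sets if it contains no member of the family as a subset.

A \emph{quasigroup} is a finite set with a multiplication for which all maps $L_a\colon x\mapsto ax$ and $x\mapsto xa$ are bijections. We write $y/a$ for the solution $x$ of $xa=y$. An \emph{isotopy} between quasigroups is a triple of bijections with $\psi_1(x)\psi_2(y)=\psi_3(xy)$ for all $x,y$. It is an isomorphism if the three maps coincide.

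\subsection{Computational Complexity}

Circuits have AND and OR gates of unbounded fan-in, and NOT gates, which count toward neither size nor depth. Size is the number of gates. $\FOLL$ is the class given by polynomial size and depth $O(\log\log n)$. The prefixes $\exists^{f(n)}$ and $\forall^{f(n)}$ quantify over $O(f(n))$ bits. The class $\mathsf{DTISP}(\operatorname{polylog}n,\log n)$ is defined by simultaneous time and space bounds, with random access to the input and the quantified bits.

Tables list their entries, numbered from $0$, in binary. Our lower bounds hold even for circuits that need only be correct on pairs of Latin squares. As in the definition of $S_d(n)$, they refer to the worst order up to $n$.

\section{A Switching Lemma for Unions of Random Curves}\label{sec:switch}

Throughout this section $t$ is a sufficiently large integer, and
\[
k=1000t,\quad m=200t,\quad L=k^{40},\quad p=k^{-90},\quad \delta=(2/k)^t,\quad h=\lfloor\log(2t)\rfloor+1.
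\]
Let $\Omega=I\times Y$ be a finite set of \emph{points}. Its \emph{columns} are the sets $\{x\}\times Y$. A subset is \emph{simple} if it has at most one point in each column. Let $R\ge1$, and let $\theta_\rho=\theta_1p^{\rho-1}$, where $\theta_1>0$ satisfies
\begin{equation}\label{eq:density}
|I|\,(2\theta_1|Y|)^2\le p^R.
\end{equation}
We consider independent random sets $B_1,\dots,B_{R+1}\subseteq\Omega$ of the following form.
\begin{itemize}
\item For $\rho\le R$, take a random function $f_\rho\colon I\to Y$ whose values at any $k$ arguments are independent and uniform. Put each point $(x,f_\rho(x))$ into $B_\rho$ independently with probability $\theta_\rho|Y|$.
\item The set $B_{R+1}$ is empty with probability at least $1/2$, and $\Pr[J\subseteq B_{R+1}]\le\theta_{R+1}^{|J|}$ for all $J$.
\end{itemize}
A subset of $\Omega$ is given to a circuit as its indicator vector. The goal of the section is to show that a small circuit does not notice the last set.

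\begin{theorem}\label{thm:switch}
Suppose $R=dh\le t$, and let $\mathsf C$ be a circuit of depth $d$ and size at most $k^{t/2}$. There are possible values of $B_1,\dots,B_R$ whose union $B^*$ satisfies
\[
\Pr\big[\mathsf C(B^*\cup B_{R+1})\ne\mathsf C(B^*)\big]\le1/10.
\]
\end{theorem}

\subsection{Certificates}

At \emph{stage} $\rho$, the sets $B_1,\dots,B_{\rho-1}$ have been fixed. An \emph{outcome} is a value $\omega$ of $(B_\rho,\dots,B_{R+1})$ that has positive probability. Within a stage we write
\[
B=B_\rho,\quad W=\bigcup_{\rho'>\rho}B_{\rho'},\quad V=B\cup W,\quad\theta=\theta_\rho,\quad\sigma=2\theta,\quad\eta=k^6\theta.
\]
The letters $B,W,V$ refer to the outcome $\omega$ unless another one is indicated. At the next stage, $W$ takes the place of $V$, and $\theta,\sigma,\eta$ are multiplied by $p$. By \eqref{eq:density}, we have $\sigma|Y|\le1$ and $\eta\le1$. If $J_0,J_1,J_2$ are disjoint and have at most $k$ points in total, then
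\begin{equation}\label{eq:incl}
\Pr[J_0\subseteq V,\ J_1\subseteq B,\ J_2\subseteq W]\le\sigma^{|J_0|}\theta^{|J_1|}(p\sigma)^{|J_2|}.
\end{equation}
This follows by summing over the ways to assign to each point a set $B_{\rho'}$ containing it.

Let $g$ be a Boolean function defined on a set $\cG$ of outcomes.

\begin{definition}
A \emph{certificate} for $g$ at $\omega\in\cG$ is a pair $(\alpha,\cS)$ such that:
\begin{enumerate}
\item $\alpha\subseteq V$;
\item $\cS$ is a family of nonempty sets of size at most $m$, each disjoint from $V$, with $\sum_{F\in\cS}\eta^{|F|}\le1$;
\item $g(\omega')=g(\omega)$ for every $\omega'\in\cG$ such that $V(\omega')$ contains $\alpha$ and avoids $\cS$.
\end{enumerate}
Its \emph{width} is $|\alpha|$.
\end{definition}

Certificates remain valid when $\cG$ shrinks. For $\rho\le R$, write $\omega=(B,\omega^+)$. Fixing $B$ gives a function $g_B(\omega^+)=g(B,\omega^+)$ at the next stage, with domain $\{\omega^+:(B,\omega^+)\in\cG\}$.

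\begin{lemma}\label{lem:transfer}
Let $(\alpha,\cS)$ be a certificate for $g$ at $\omega'$. If $\omega\in\cG$ satisfies $\alpha\subseteq V$ and $\sum_{F\in\cS}(p\eta)^{|F\setminus V|}<1$, then $(\alpha\setminus B,\{F\setminus V:F\in\cS\})$ is a certificate for $g_B$ at $\omega^+$. The hypothesis always holds for $\omega=\omega'$.
\end{lemma}

\begin{proof}
The bound on the sum makes each $F\setminus V$ nonempty. So $V$ avoids $\cS$, and $g(\omega)=g(\omega')$. If a set $W'$ contains $\alpha\setminus B$ and contains no $F\setminus V$, then $B\cup W'$ contains $\alpha$ and avoids $\cS$. This proves the first claim. For $\omega=\omega'$ the sum is at most $p$.
\end{proof}

\subsection{Two probabilistic tools}

\begin{lemma}\label{lem:spread}
Let $w_1,w_2>0$, and assign sets $P_1,P_2\subseteq\Omega$ to each outcome.
\begin{enumerate}
\item[(a)] For every nonempty event $X$ there are disjoint sets $J_1,J_2$, of total size at most $k/2$, with the following properties. The \emph{piece} $X'=\{\omega\in X:J_1\subseteq P_1,\ J_2\subseteq P_2\}$ satisfies $\Pr[X']\ge w\Pr[X]$, where $w=w_1^{|J_1|}w_2^{|J_2|}$ is called its \emph{weight}. Moreover,
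\[
\Pr[K_1\subseteq P_1,\ K_2\subseteq P_2\mid X']\le w_1^{|K_1|}w_2^{|K_2|}
\]
whenever $J_1,J_2,K_1,K_2$ are disjoint and have total size at most $k/2$.
\item[(b)] Let $0<\varepsilon<1$, and start with $\Pr[X]\le\mu$. While $\Pr[X]>\varepsilon\mu$, choose a piece as in (a) and remove at least half of it, by probability, from $X$. Then the weights of the chosen pieces sum to at most $1+2\ln(1/\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $(J_1,J_2)$ to maximize $\Pr[X']/w$, and compare with $(\emptyset,\emptyset)$ and with $(J_1\cup K_1,J_2\cup K_2)$. In (b), a step multiplies $\Pr[X]$ by at most $e^{-w/2}$. So the weights before the last sum to at most $2\ln(1/\varepsilon)$, and the last is at most $1$.
\end{proof}

Write $\chi_J=\prod_{z\in J}([z\in B]-\theta)$.

\begin{lemma}\label{lem:moment}
Let $\rho\le R$, let $H\subseteq\Omega$ have size at most $k/4$, and let $1\le j\le2t$ and $0\le i\le j/2$. Let $a(J,K)\ge0$ be indexed by pairs of disjoint subsets of $\Omega\setminus H$ with $|J|=j$ and $|K|=i$, where $J$ is simple and shares no column with $H$. Suppose that for all $J_0,K_0$,
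\begin{equation}\label{eq:codeg}
\sum_{J\supseteq J_0,\ K\supseteq K_0}a(J,K)\,\sigma^{|J\setminus J_0|+|K\setminus K_0|}\le k^jL^{-|J_0|}.
\end{equation}
Then $Z=\sum a(J,K)\chi_J[K\subseteq V]$ satisfies $\Pr[H\subseteq V,\ |Z|>k^{-3}]\le k^{-k}\sigma^{|H|}$.
\end{lemma}

\begin{proof}
Let $r=\lfloor k/(4j)\rfloor$, so that $rj\ge k/8$ and $|H|+2r(j+i)\le k$. Expand $\E\big[[H\subseteq V]Z^{2r}\big]$ as a sum over sequences $(J_s,K_s)_{s=1}^{2r}$. Let $U_s$ be the union of all sets in the first $s$ pairs. Let $J_s^0$ and $K_s^0$ consist of the points of $J_s$ and $K_s$ whose columns meet $U_{s-1}$.

Suppose a point $z\in J_s$ is the only occurrence of a point of its column in the whole sequence. Condition on $W$. The restrictions of $B$ to any $k$ columns are independent, so the factor $[z\in B]-\theta$ is independent of the remaining factors. It has mean zero, and the sequence contributes nothing.

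For any other sequence, put $N=\sum_s|J_s^0|$. The other $2rj-N$ occurrences in the sets $J_s$ lie in distinct columns. Each of these columns has a further occurrence, in some $K_s$ or in some $J_s^0$. Hence $2rj-N\le2ri+N$, and so $N\ge rj/2$. Bounding $|[z\in B]-\theta|$ by $[z\in V]+\theta$, expanding, and using \eqref{eq:incl}, we see that the sequence contributes at most
\[
2^{2rj}\sigma^{|H|+|U_{2r}|}\prod_sa(J_s,K_s)
\ \le\ 2^{2rj}\sigma^{|H|}L^{-rj/2}\prod_s a(J_s,K_s)L^{|J_s^0|}\sigma^{|U_s\setminus U_{s-1}|}.
\]
Fix the first $s-1$ pairs, and sum the $s$th factor on the right over $(J_s,K_s)$. By \eqref{eq:codeg}, the pairs with given $J_s^0,K_s^0$ contribute at most $k^j\sigma^{|J_s^0\setminus U_{s-1}|+|K_s^0\setminus U_{s-1}|}$. In the columns that meet $U_{s-1}$, give weight $1$ to the points of $U_{s-1}$ and weight $\sigma$ to the others. The total weight is at most $k+k\sigma|Y|\le2k$. So the sum of the $s$th factor is at most $k^j(1+2k)^{j+i}\le(k^3/2)^j$. Summing over the pairs from last to first gives
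\[
\E\big[[H\subseteq V]Z^{2r}\big]\le\sigma^{|H|}k^{6rj}L^{-rj/2}=\sigma^{|H|}k^{-14rj}.
\]
By Markov's inequality, the probability in question is at most $\sigma^{|H|}k^{6r-14rj}\le\sigma^{|H|}k^{-k}$.
\end{proof}

\subsection{Halving the width}

The next lemma is the core of the argument. It says that a certificate can almost always be exchanged for one that lies inside $B$, apart from a set taken from a short list.

\begin{lemma}\label{lem:list}
Let $\rho\le R$, $1\le u\le2t$, and $|\gamma|\le2t$. Let $X_0$ be the set of $\omega\in\cG$ with $g(\omega)=1$ and $\gamma\subseteq V$ at which $g$ has a certificate $(\alpha,\cS)$ with $|\alpha\setminus\gamma|\le u$. There is a family $\cC(\gamma)$ of sets of size at most $m$, disjoint from $\gamma$, such that
\begin{equation}\label{eq:list}
\sum_{C\in\cC(\gamma)}(k\theta)^{|C|}\le k^{41u+2}
\end{equation}
and the following holds. For every $\omega\in X_0$ outside an event of probability at most $k^{-100t}\sigma^{|\gamma|}$, there are $C\in\cC(\gamma)$ with $C\subseteq V$ and a certificate $(\alpha',\cS')$ for $g_B$ at $\omega^+$ with $\alpha'\subseteq(\gamma\cup C)\setminus B$.
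\end{lemma}

\begin{proof}
For each $\omega\in X_0$, choose such a certificate $(\alpha,\cS)$ with $\sum_{F\in\cS}\eta^{|F|}$ minimal. Then for every set $K_0$,
\begin{equation}\label{eq:minimal}
\sum_{F\in\cS,\ F\supseteq K_0}\eta^{|F\setminus K_0|}\le1.
\end{equation}
For $K_0=\emptyset$ this is part of the definition. If it failed for a nonempty $K_0$, replacing all members that contain $K_0$ by $K_0$ itself would give a lighter certificate.

Run the process of Lemma~\ref{lem:spread}(b) on $X_0$, with
\[
P_1=\alpha\setminus\gamma,\quad w_1=\theta/L,\quad P_2=V\setminus\gamma,\quad w_2=k\theta,\quad\mu=\sigma^{|\gamma|},\quad\varepsilon=k^{-100t}.
\]
For each piece $X'$, put $C=J_1\cup J_2$ into $\cC(\gamma)$, and remove the outcomes of $X'$ for which the conclusion holds with this $C$. We show below that they form at least half of $X'$. Since $|J_1|\le u$, the piece has weight at least $k^{-41u}(k\theta)^{|C|}$. So Lemma~\ref{lem:spread}(b) gives \eqref{eq:list}, because $1+200t\ln k\le k^2$.

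\emph{Properties of a piece.} Put $H=\gamma\cup C$. Then
\begin{equation}\label{eq:piece}
\sigma^{|H|}\ge\Pr[X']\ge k^{-182t}(k/2)^{|C|}\sigma^{|H|}.
\end{equation}
Hence $|C|\le m$ and $|H|\le k/4$. For each outcome in $X'$, put $\beta=\alpha\setminus H$. By Lemma~\ref{lem:spread}(a), every set $J$ disjoint from $H$ with $|J|\le u+m$ satisfies
\begin{equation}\label{eq:spread}
\Pr[J\subseteq\beta\mid X']\le(\theta/L)^{|J|},\qquad\Pr[J\subseteq V\mid X']\le(k\theta)^{|J|}.
\end{equation}
We assume here, and arrange in the proof of Theorem~\ref{thm:switch}, that \emph{$V$ is simple for every outcome in $\cG$}. This is a standing hypothesis for this lemma and the next. It makes $\beta\cup H$ simple.

\emph{Counting usable certificates.} Draw $\omega'$ conditioned on $X'$, and from now on let $\alpha,\beta,\cS$ belong to $\omega'$. For $K\ne\emptyset$ put
\[
c(K)=\sum_{F\in\cS,\ F\supseteq K}(p\eta)^{|F\setminus K|}.
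\]
This vanishes unless $|K|\le m$ and $K$ is disjoint from $\beta\cup H$. By \eqref{eq:minimal} and $p\eta+\eta/2\le\eta$, every $K_0$ satisfies
\begin{equation}\label{eq:c}
\sum_{\emptyset\ne K\supseteq K_0}c(K)(\eta/2)^{|K\setminus K_0|}\le1.
\end{equation}
For any outcome $\omega$, with sets $B$ and $V$, we have
\[
\sum_{F\in\cS}(p\eta)^{|F\setminus V|}\le\sum_{F\in\cS}\prod_{z\in F}([z\in V]+p\eta)\le p+\sum_{K\ne\emptyset}c(K)[K\subseteq V].
\]
Define
\[
\Psi(\omega)=\E_{\omega'}\Big[\theta^{-|\beta|}[\beta\subseteq B]\Big(\frac12-\sum_{K\ne\emptyset}c(K)[K\subseteq V]\Big)\Big].
\]
If $\omega\in X'$ and $\Psi(\omega)>0$, then some $\omega'$ has $\alpha\subseteq H\cup B\subseteq V$ and $\sum_F(p\eta)^{|F\setminus V|}<1$. Lemma~\ref{lem:transfer} then gives the required certificate. It therefore suffices to prove $\Pr[\Psi>0\mid X']\ge1/2$.

Set $c(\emptyset)=1/2$ and $a(J,K)=\theta^{-|J|}\E_{\omega'}\big[[J\subseteq\beta]c(K)\big]$. Since $\theta^{-|\beta|}[\beta\subseteq B]=\sum_{J\subseteq\beta}\theta^{-|J|}\chi_J$,
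\[
\Psi=\frac12+\sum_{j\ge1}Z_{j,0}-\sum_{j\ge0,\ i\ge1}Z_{j,i},\qquad\text{where}\quad Z_{j,i}=\sum_{|J|=j,\ |K|=i}a(J,K)\chi_J[K\subseteq V].
\]
Only terms with $j\le u$ and $i\le m$ occur.

\emph{Terms with $j\ge\max(1,2i)$.} By \eqref{eq:c} and \eqref{eq:spread}, the left side of \eqref{eq:codeg} is at most
\[
(2u)^j\theta^{-|J_0|}\Pr[J_0\subseteq\beta\mid X']\le k^jL^{-|J_0|}.
\]
So Lemma~\ref{lem:moment} and \eqref{eq:piece} give $\Pr[|Z_{j,i}|>k^{-3}\mid X']\le k^{182t-k}$. There are fewer than $k^2$ such terms. With conditional probability $1-o(1)$, their absolute values sum to at most $1/k$.

\emph{Terms with $j<2i$.} When $a(J,K)\ne0$, the second bound in \eqref{eq:spread} gives $\E\big[|\chi_J|[K\subseteq V]\mid X'\big]\le(2k\theta)^j(k\theta)^i$. Using \eqref{eq:c} with $K_0=\emptyset$, we obtain
\[
\E\big[|Z_{j,i}|\mid X'\big]\le(2uk)^j(2k\theta/\eta)^i\le k^{2j}(2k^{-5})^i\le(2/k)^i.
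\]
These expectations sum to at most $\sum_{i\ge1}2i(2/k)^i=O(1/k)$. Markov's inequality now gives $\Pr[\Psi>0\mid X']=1-o(1)$ as $t\to\infty$.
\end{proof}

To iterate the lemma, we keep track of the sets $\gamma$ to which it is applied.

\begin{definition}
A \emph{$u$-node} for $g$ is a pair $(\gamma,\cT)$, where $|\gamma|\le2t$ and $\cT$ is a family of sets of size at most $m$, with the following property. If $\omega\in\cG$, $g(\omega)=1$, and $V$ contains $\gamma$ and avoids $\cT$, then $g$ has a certificate $(\alpha,\cS)$ at $\omega$ with $|\alpha\setminus\gamma|\le u$.

The node \emph{covers} an outcome if $\gamma\subseteq V$ and $\sum_{F\in\cT}\eta^{|F\setminus V|}\le1/2$. A \emph{$u$-cover} is a list of $u$-nodes that together cover every outcome in $\cG$. Its \emph{cost} is the sum of $(k\theta)^{|\gamma|}$ over its nodes.
\end{definition}

Covers also remain valid when $\cG$ shrinks. In a cover of cost $\Phi$,
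\begin{equation}\label{eq:cost}
\sum_{\text{all nodes}}\sigma^{|\gamma|}\le\Phi,\qquad\sum_{\text{nodes with }|\gamma|>t}\sigma^{|\gamma|}\le\delta\Phi.
\end{equation}

\begin{lemma}\label{lem:halve}
Let $\rho\le R$ and $1\le u\le2t$, and suppose that $g$ has a $u$-cover of cost $\Phi$. After an event of probability at most $3\delta\Phi$ is deleted from $\cG$, each $g_B$ has a $\lfloor u/2\rfloor$-cover, and the expected cost of this cover over $B$ is at most $k^2\Phi$.
\end{lemma}

\begin{proof}
Discard the nodes with $|\gamma|>t$, and delete the outcomes that they cover. By \eqref{eq:incl} and \eqref{eq:cost}, these have probability at most $\delta\Phi$.

Fix a remaining node $(\gamma,\cT)$. Run the process of Lemma~\ref{lem:spread}(b) on the outcomes of $\cG$ that it covers, with
\[
P_1=B\setminus\gamma,\quad w_1=k\theta,\quad P_2=W\setminus(B\cup\gamma),\quad w_2=kp\theta,\quad\mu=\sigma^{|\gamma|},\quad\varepsilon=\delta.
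\]
For a piece $X'$, comparing its probability with \eqref{eq:incl} gives $(k/2)^{|J_1|+|J_2|}\le1/\delta$. So $|J_1|+|J_2|\le t$, and Lemma~\ref{lem:list} applies to $\gamma'=\gamma\cup J_1\cup J_2$. Put
\[
T(\omega)=\sum_{C\in\cC(\gamma'),\ |C\setminus B|>u/2}(p\eta)^{|C\setminus V|}.
\]
Sum over the possible values $D$ of $C\setminus B$, and over the possible values of $D\cap W$. Since $kp\theta+p\eta\le k^{-82}\theta$, Lemma~\ref{lem:spread}(a) and \eqref{eq:list} give
\begin{align*}
\E[T\mid X']&\le\sum_C\ \sum_{D\subseteq C,\ |D|\ge(u+1)/2}(k\theta)^{|C\setminus D|}(kp\theta+p\eta)^{|D|}\\
&\le k^{-41(u+1)}\sum_C((k+1)\theta)^{|C|}\ \le\ e\,k^{-39}.
\end{align*}
Thus $T\le1/4$ on at least half of $X'$. These are the outcomes that the process removes. The weights of the pieces sum to at most $k^2$.

Delete from $\cG$ the outcomes left over when the process stops. They have probability at most $\delta\sigma^{|\gamma|}$. Also delete the exceptional events of Lemma~\ref{lem:list} for all the sets $\gamma'$. For a piece of weight $w$ we have $\sigma^{|\gamma'|}\le\sigma^{|\gamma|}p^{-t}w$, so these events have total probability at most $k^{-100t}p^{-t}k^2\sigma^{|\gamma|}\le\delta\sigma^{|\gamma|}$. Over all nodes, we have deleted probability at most $3\delta\Phi$.

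Now fix $B$. For each old node, and each of its pieces with $J_1\subseteq B$ and $J_2\cap B=\emptyset$, form the pair $(\gamma'\setminus B,\cT')$, where
\[
\cT'=\{F\setminus B:F\in\cT\}\ \cup\ \{C\setminus B:C\in\cC(\gamma'),\ |C\setminus B|>u/2\}.
\]

\emph{Each pair is a $\lfloor u/2\rfloor$-node.} Suppose that $\omega$ was not deleted, that $g(\omega)=1$, and that $W$ contains $\gamma'\setminus B$ and avoids $\cT'$. Then $V$ contains $\gamma'$ and avoids $\cT$, so $g$ has a certificate at $\omega$ with $|\alpha\setminus\gamma'|\le u$. Lemma~\ref{lem:list} gives a set $C\subseteq V$ and a certificate for $g_B$ with $\alpha'\subseteq(\gamma'\cup C)\setminus B$. Since $C\setminus B\subseteq W$ and $W$ avoids $\cT'$, we have $|C\setminus B|\le u/2$.

\emph{The nodes form a cover.} An outcome that was not deleted was removed from some piece, with $T\le1/4$. The corresponding new node satisfies $\gamma'\setminus B\subseteq W$ and
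\[
\sum_{F\in\cT'}(p\eta)^{|F\setminus W|}\le\sum_{F\in\cT}(p\eta)^{|F\setminus V|}+T\le\frac p2+\frac14\le\frac12.
\]
Here every $F\setminus V$ with $F\in\cT$ is nonempty, because the old node covers the outcome.

\emph{Cost.} The expected cost contributed by a piece of weight $w$ is at most
\[
(kp\theta)^{|J_2|}\,\E\Big[[J_1\subseteq B]\prod_{z\in\gamma}([z\in B]+kp\theta)\Big]\le(kp\theta)^{|J_2|}\theta^{|J_1|}\sigma^{|\gamma|}\le w\,\sigma^{|\gamma|}.
\]
Summing over pieces and nodes gives at most $k^2\Phi$.
\end{proof}

Once $u$ reaches $0$, we obtain certificates for the value $0$.

\begin{lemma}\label{lem:zero}
At any stage, suppose that $g$ has a $0$-cover of cost $\Phi$. Outside an event of probability at most $2\delta\Phi$, every $\omega\in\cG$ with $g(\omega)=0$ has a certificate of width at most $2t$.
\end{lemma}

\begin{proof}
Fix a node $(\gamma,\cT)$ with $|\gamma|\le t$. Let $X$ be the set of outcomes in $\cG$ that it covers, that have $g=0$, and that have no certificate of width at most $2t$. By \eqref{eq:cost}, it suffices to show $\Pr[X]\le\delta\sigma^{|\gamma|}$.

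Suppose not. Take a piece $X'$ with $P_1=V\setminus\gamma$, $P_2=\emptyset$, and $w_1=w_2=k\theta$. As before, $|J_1|\le t$. Put $H=\gamma\cup J_1$.

We claim that $g(\omega')=0$ whenever $\omega'\in\cG$ and $V(\omega')$ contains $H$ and avoids $\cT$. Otherwise there is a certificate $(\alpha,\cS)$ at such an $\omega'$ with $g(\omega')=1$ and $\alpha\subseteq\gamma$. The members of $\cS$ are disjoint from $H$. Conditioned on $X'$, the set $V$ therefore contains one of them with probability at most $\sum_{F\in\cS}(k\theta)^{|F|}\le k^{-5}$. So some outcome of $X'$ has $g=1$, which is false. This proves the claim.

It follows that $(H,\{F\setminus V:F\in\cT\})$ is a certificate of width at most $2t$ at each $\omega\in X'$. This contradicts the definition of $X$.
\end{proof}

\subsection{Application to circuits}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
At each stage, regard a gate as a function of the outcome by evaluating it on the union of $V$ and the sets already fixed. Call it \emph{certified} if it has a certificate of width at most $2t$ at every outcome in $\cG$. This property survives negation and shrinking $\cG$. By Lemma~\ref{lem:transfer}, it also survives fixing $B$. Call $\Pr[\omega\notin\cG]$ the \emph{error}.

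At stage $1$, let $\cG$ consist of the outcomes for which $V$ is simple. By \eqref{eq:incl} and \eqref{eq:density}, the error is at most $p^R$. The input $[z\in V]$ is certified, by $(\{z\},\emptyset)$ or by $(\emptyset,\{\{z\}\})$.

Suppose that all gates of depth less than $i$ are certified. We certify those of depth $i$ in $h$ stages. Up to negation, each is an OR of certified functions. So it has a certificate of width at most $2t$ wherever its value is $1$, and the single node $(\emptyset,\emptyset)$ is a $2t$-cover for it. The total cost of these covers is at most $k^{t/2}$.

Apply Lemma~\ref{lem:halve} to all these gates. If the error is $\varepsilon$ and the total cost is $\Phi$, then Markov's inequality gives a value of $B$ for which the new error is at most $3(\varepsilon+3\delta\Phi)$ and the new total cost is at most $3k^2\Phi$. Fix this value and repeat. After $h$ stages every gate of depth $i$ has a $0$-cover. Lemma~\ref{lem:zero} then certifies them all, at an additional error of at most $2\delta\Phi$.

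The total cost never exceeds $\Phi^*=k^{t/2}(3k^2)^h$. At stage $dh+1=R+1$ the output is certified, and the error is at most
\[
3^R(p^R+5R\delta\Phi^*)\le3p+5t\cdot6^tk^{-t/2}(3k^2)^h=o(1).
\]
The outcome $B_{R+1}=\emptyset$ has probability at least $1/2$, so it lies in $\cG$. Its certificate has the form $(\emptyset,\cS)$. The set $B_{R+1}$ contains a member of $\cS$ with probability at most $\sum_{F\in\cS}\theta^{|F|}\le k^{-6}$. Hence the output differs from $\mathsf C(B^*)$ with probability $o(1)$.
\end{proof}

\section{Lower Bounds for Quasigroup Isomorphism}

Theorem~\ref{thm:main} will follow from Theorem~\ref{thm:switch} and the next reduction.

\begin{proposition}\label{prop:reduce}
Let $q\ge5$ be prime. Fix distinct pairs $(u_z,\lambda_z)\in(\F_q^b\setminus\{0\})\times\F_q^b$, indexed by $z\in\Omega\cup\{*\}$. For each $V\subseteq\Omega$ there are quasigroups $Q_V,Q'_V$ of order $4q^{3b}$ for which the following are equivalent:
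\begin{enumerate}
\item[(i)] they are isomorphic;
\item[(ii)] they are isotopic;
\item[(iii)] some $A\in\F_q^{b\times b}$ satisfies $\lambda_*^{\mathsf T}Au_*=1$ and $\lambda_z^{\mathsf T}Au_z=0$ for all $z\in V$.
\end{enumerate}
Each bit of their tables depends on at most one of the bits $[z\in V]$.
\end{proposition}

\subsection{Encoding linear systems}

Let $\Gamma$ be a finite vector space over $\F_q$, and let $D\subseteq\Gamma\times\Gamma$ be a digraph. Define $Q(D)$ on $\Gamma\times\{0,1,2,3\}$ by
\[
(x,i)(y,j)=\begin{cases}(x+y,\ i\oplus j)&\text{if }(x,y)\in D,\\(x+y,\ i+j\bmod4)&\text{otherwise,}\end{cases}
\]
where $\oplus$ is bitwise exclusive or. This is a quasigroup: to divide, solve for the first coordinate and then for the second. Call the sets $\{x\}\times\{0,1,2,3\}$ \emph{fibers}.

\begin{lemma}\label{lem:gadget}
If an invertible linear map of $\Gamma$ carries $D$ to $D'$, then $Q(D)\cong Q(D')$. If $Q(D)$ and $Q(D')$ are isotopic, then there is an affine bijection $\varphi$ of $\Gamma$ such that each $x$ has the same out-degree in $D$ as $\varphi(x)$ has in $D'$.
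\end{lemma}

\begin{proof}
For the first claim, apply the linear map to the first coordinate.

For the second, note that an isotopy preserves the cycle type of $L_{a'}^{-1}L_a$ for each pair of rows $a,a'$. If $a$ and $a'$ lie over $x$ and $x'$, this permutation maps the fiber over $y$ to the fiber over $y+x-x'$. So its cycles have length at most $4$ when $x=x'$, and length at least $q\ge5$ otherwise. Hence the row map of the isotopy permutes the fibers. The same holds for the column map. It then holds for the symbol map, since the product of two fibers is a fiber.

The induced bijections of $\Gamma$ satisfy $\varphi_1(x)+\varphi_2(y)=\varphi_3(x+y)$. Therefore $\varphi_1(x+y)-\varphi_1(y)=\varphi_1(x)-\varphi_1(0)$, and $\varphi_1$ is affine because $q$ is prime. The tables of $\Z/4\Z$ and $(\Z/2\Z)^2$ are not isotopic, as only the first has two rows that give a $4$-cycle. Thus $(x,y)\in D$ if and only if $(\varphi_1(x),\varphi_2(y))\in D'$. Take $\varphi=\varphi_1$.
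\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $\Gamma=(\F_q^b)^3$, with elements $(u,\lambda,w)$. Partition it into \emph{classes}: the sets $\{(u,\lambda)\}\times\F_q^b$ for $u\ne0$, and the singletons with $u=0$. Fix a linear order on the classes.

We define two markings of $\Gamma$. In both, for each $z\in V$, mark the vertices $(u_z,\lambda_z,w)$ with $\lambda_z^{\mathsf T}w=0$. In addition, mark $(u_*,\lambda_*,w)$ in the first marking when $\lambda_*^{\mathsf T}w=0$, and in the second when $\lambda_*^{\mathsf T}w=1$. A marking gives a digraph as follows. Every vertex has arcs to all vertices of later classes, and a marked vertex also has arcs to all other vertices of its own class. Call the two digraphs $D$ and $D'$, and put $Q_V=Q(D)$ and $Q'_V=Q(D')$. Each table entry depends on at most one bit $[z\in V]$.

For a matrix $A$, let $\varphi_A(u,\lambda,w)=(u,\lambda,w+Au)$. This linear bijection preserves each class. It carries the first marking to the second exactly when $A$ satisfies (iii). So (iii) implies (i) by Lemma~\ref{lem:gadget}. Clearly (i) implies (ii).

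Assume (ii), and take $\varphi$ from Lemma~\ref{lem:gadget}. If a class has $a$ vertices and is followed by $N$ vertices, its out-degrees are $N$ or $N+a-1$. The intervals $[N,N+a-1]$ of different classes are disjoint. So $\varphi$ preserves each class and carries the first marking to the second. In particular, it fixes every $(0,\lambda,w)$, and so it is linear. It sends $(u,0,0)$ to $(u,0,Au)$ for some matrix $A$. Thus $\varphi=\varphi_A$, and (iii) holds.
\end{proof}

\subsection{The lower bound at depth $d$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a small absolute constant $c_0>0$, set
\[
t=\Big\lfloor\frac{c_0\log^2n}{d^3(\log\log n)^5}\Big\rfloor.
\]
Take $k,p,h$ as in Section~\ref{sec:switch}, and let $R=(d+1)h$. Since $d\le(\log n)^{1/3}$, we have $(\log n)^{1-o(1)}\le t\le\log^2n$. So $h=\Theta(\log\log n)$ and $R\le t$. Put
\[
s=2R,\qquad a=\big\lceil\sqrt{k/s}\,\big\rceil,\qquad b=sa.
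\]
Then $ab\ge k$ and $b\le2\sqrt{ks}\le k$. Choose a prime $q$ between $p^{-4R}$ and $2p^{-4R}$. We have
\[
\log(4q^{3b})=O\big(\sqrt{kR}\cdot R\log k\big)=O\big(\sqrt t\,d^{3/2}(\log\log n)^{5/2}\big)=O(\sqrt{c_0}\log n).
\]
Thus $4q^{3b}\le n$ if $c_0$ is small enough.

\emph{The linear system.} Let $\Omega=\F_q\times\F_q^s$. For $z=(x,y)\in\Omega$, define two vectors of length $b$:
\[
u_z=(x^i)_{0\le i<b},\qquad\lambda_z=(x^{bj}y_l)_{0\le j<a,\ 1\le l\le s}.
\]
They determine $z$. Moreover, $\lambda_z^{\mathsf T}Au_z=\sum_{l=1}^sA_l(x)y_l$, where the entries of $A$ are precisely the coefficients of $s$ polynomials $A_l$ of degree less than $ab$. Let $\Sol(V)=1$ if some $A\ne0$ satisfies $\lambda_z^{\mathsf T}Au_z=0$ for all $z\in V$, and let $\Sol(V)=0$ otherwise.

A nonzero solution can be scaled to have some entry equal to $1/2$. So $\Sol$ is the OR of the $b^2$ conditions (iii) of Proposition~\ref{prop:reduce} in which $\lambda_*$ is a standard basis vector and $u_*$ is twice a standard basis vector. Such a $u_*$ differs from every $u_z$, whose first coordinate is $1$. Consequently, if isomorphism or isotopy at order $4q^{3b}$ has a circuit of depth $d$ and size $S$, then $\Sol$ has a circuit of depth $d+1$ and size $b^2S+1$.

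\emph{The distribution.} Take $I=\F_q$, $Y=\F_q^s$, and $\theta_{R+1}=b^2/|\Omega|$. The left side of \eqref{eq:density} equals $4b^4p^{-2R}/q\le4k^4p^{2R}\le p^R$, as required. Let $f_\rho=(f_{\rho,1},\dots,f_{\rho,s})$ consist of independent uniform polynomials of degree less than $k$. Let $B_{R+1}$ be empty with probability $1/2$, and otherwise let it consist of $b^2$ independent uniform points. These choices meet the assumptions of Section~\ref{sec:switch}.

Every possible union $B^*=B_1\cup\dots\cup B_R$ has $\Sol(B^*)=1$. Indeed, each polynomial identity $\sum_lA_lf_{\rho,l}=0$ imposes at most $ab+k-1<2ab$ homogeneous linear conditions on $A$. Altogether there are fewer than $2abR=b^2$ conditions, so they have a nonzero solution.

On the other hand, for a fixed $A\ne0$, the polynomial $\sum_lA_l(x)y_l$ vanishes at a uniform point with probability at most $ab/q\le b^2/q$. So each new uniform point lowers the dimension of a nonzero solution space, except with probability at most $b^2/q$. For every $B^*$, it follows that
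\[
\Pr[\Sol(B^*\cup B_{R+1})=0]\ge\tfrac12(1-b^4/q)>\tfrac1{10}.
\]
Theorem~\ref{thm:switch}, applied at depth $d+1$, now forces $b^2S+1>k^{t/2}$. Hence
\[
\log S=\Omega(t\log t)=\Omega\Big(\frac{\log^2n}{d^3(\log\log n)^4}\Big).\qedhere
\]
\end{proof}

\subsection{Depth two}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(c)]
Let $\Gamma=\F_5^2\times\F_5^r$ and $n=4|\Gamma|$. Number the elements so that the position within a fiber forms the last two bits. For each of the $n/100$ vectors $v\in\F_5^r$, put $x_v=(1,0,v)$, $y_v=(0,1,v)$, and $D_v=\{(x_v,y_v)\}$. The vectors $x_v,y_v,x_v+y_v$ are distinct, also across different $v$. By Lemma~\ref{lem:gadget}, the quasigroups $Q(D_v)$ are isomorphic to one another, but not to $Q(\emptyset)$.

Given a DNF, fix the second table to be $Q(\emptyset)$. Given a CNF, fix it to be $Q(D_0)$ and negate. In either case we obtain a DNF that accepts all copies of $Q(\emptyset)$ and rejects all copies of every $Q(D_v)$.

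Relabel $Q(\emptyset)$ by an independent uniform permutation within each fiber. Consider a term that accepts one such table. It rejects the same relabeling of $Q(D_v)$. So for each $v$, it reads one of the last two bits of some entry whose row lies over $x_v$ and whose column lies over $y_v$. Choose one such bit for each $v$. Conditioned on the permutations of all fibers other than those over the vectors $x_v+y_v$, the chosen bits are independent and uniform. The term therefore accepts with probability at most $2^{-n/100}$, and there must be at least $2^{n/100}$ terms.
\end{proof}

\section{Isomorphism in Depth Three}

We prove the following uniform version of Theorem~\ref{thm:depth}(a), and then treat groups.

\begin{theorem}\label{thm:upper}
\QI{} lies in $\exists^{\log^2n}\forall^{\log^2n}\mathsf{DTISP}(\operatorname{polylog}n,\log n)$. The deterministic test reads $O(\log^2n)$ table entries.
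\end{theorem}

We may assume that both tables have order $n\ge2$. The quasigroup and group axioms are universal statements about $O(1)$ entries, so they can be added to the tests below.

A sequence $g_0,\dots,g_\ell$ defines a \emph{cube map} $c(e)=g_0g_1^{e_1}\cdots g_\ell^{e_\ell}$ on $\{0,1\}^\ell$. The product is taken from left to right, and factors with exponent $0$ are omitted. The next lemma is the Erd\H{o}s--R\'enyi argument \cite{ER65}, which was adapted to quasigroups in \cite{CTW13}.

\begin{lemma}\label{lem:cube}
Every quasigroup of order $n$ has a cube map with $\ell=\lceil2\log n\rceil+7$ that takes each value, on a uniform input, with probability between $0.9/n$ and $1.1/n$.
\end{lemma}

\begin{proof}
Let $\Delta_i(y)=\Pr[g_0g_1^{e_1}\cdots g_i^{e_i}=y]-1/n$. Then $\|\Delta_0\|_2^2\le1$ and $\Delta_i(y)=\frac12(\Delta_{i-1}(y)+\Delta_{i-1}(y/g_i))$. For uniform $g_i$, the element $y/g_i$ is uniform, so $\E\|\Delta_i\|_2^2=\frac12\|\Delta_{i-1}\|_2^2$. Hence some sequence has $\|\Delta_\ell\|_2^2\le2^{-\ell}<(0.1/n)^2$.
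\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:depth}(a)]
Let $Q,Q'$ be the inputs. Take $\ell$ from Lemma~\ref{lem:cube}, let $r=\lceil3\log n\rceil$, and let $I$ consist of the first $10rn$ strings in $\{0,1\}^\ell$.

Guess cube maps $c,c'$ for $Q,Q'$. Guess a monic polynomial of degree $\ell$ over $\F_2$, and identify $\{0,1\}^\ell$ with the corresponding quotient ring. Finally, guess a polynomial $P$ of degree less than $r$ over this ring. These guesses take $O(\log^2n)$ bits. Define $a(i)=c(P(i))$ on $I$, and $w(i,j)=a(i)a(j)$ on $I^2$. Define $a',w'$ in the same way from $c'$. Check universally that:
\begin{enumerate}
\item[(1)] no $15r$ distinct elements of $I$ have the same image under $a$;
\item[(2)] for all $x,y\in I^2$, we have $w(x)=w(y)$ if and only if $w'(x)=w'(y)$;
\item[(3)] for all $x,y,z\in I^2$, if $w(x)w(y)=w(z)$, then $w'(x)w'(y)=w'(z)$.
\end{enumerate}

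Suppose that the checks pass. By (1), the image $A$ of $a$ has more than $2n/3$ elements. For each $y\in Q$, the set $\{y/x:x\in A\}$ has the same size, so it meets $A$. Thus $w$ is onto. By (2), the map $w(x)\mapsto w'(x)$ is well defined and injective, hence bijective. By (3), it is an isomorphism.

Conversely, suppose that $Q\cong Q'$. Choose $c$ by Lemma~\ref{lem:cube}, and let $c'$ be its image under an isomorphism. Then (2) and (3) hold for every $P$. Choose the ring to be a field and $P$ to be uniform, so that the values $a(i)$ are $r$-wise independent. By counting $r$-subsets of preimages, a given element has at least $15r$ preimages with probability at most
\[
\binom{10rn}{r}\Big(\frac{1.1}{n}\Big)^r\Big/\binom{15r}{r}\le\Big(\frac{11}{14}\Big)^r<\frac1n.
\]
So some $P$ satisfies (1).

An individual check is specified by $O(\log^2n)$ bits and evaluates $O(\log n)$ cube products. It runs in polylogarithmic time and logarithmic space, and it reads $O(\log^2n)$ entries. With the quantified bits fixed, it is a decision tree of depth $O(\log^3n)$, and hence a CNF of that width with $2^{O(\log^3n)}$ clauses. The universal quantifier merges with the top gates of these CNFs, and the existential quantifier adds one OR gate.
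\end{proof}

For groups we can parametrize the elements bijectively, which makes test (1) unnecessary. As in \cite{GKL26}, we guess the composition factors. We use one consequence of the classification of finite simple groups: up to isomorphism, there are at most two simple groups of any given order \cite{KLST90}.

\begin{proof}[Proof of Theorem~\ref{thm:depth}(b)]
For each simple group $T$ of order at most $n$, fix a cube map onto $T$ as in Lemma~\ref{lem:cube}. Its length is $\ell_T=O(\log|T|)$. Also fix a set $E_T\subseteq\{0,1\}^{\ell_T}$ that it maps bijectively onto $T$. These data are built into the circuit.

On input $G,G'$, guess simple groups $T_1,\dots,T_r$ whose orders multiply to $n$. Then $r\le\log n$. For each $i$, guess cube maps $c_i,c'_i$ of length $\ell_{T_i}$ in $G,G'$. This is $O(\log n)$ elements in all, so there are $n^{O(\log n)}$ guesses. The set $E=\prod_iE_{T_i}$ has exactly $n$ elements. Define $w(e_1,\dots,e_r)=c_1(e_1)\cdots c_r(e_r)$ on $E$, and define $w'$ likewise. Check that $w$ and $w'$ are injective, and that (3) holds for all $x,y,z\in E$.

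If the checks pass, then $w'\circ w^{-1}$ is an isomorphism. Conversely, suppose that $G\cong G'$. Take a composition series $G=G_0\rhd\dots\rhd G_r=1$ with $G_{i-1}/G_i\cong T_i$, and lift the fixed cube sequence of $T_i$ to $G_{i-1}$. Then $c_i(E_{T_i})$ is a transversal of $G_i$ in $G_{i-1}$, so $w$ is bijective. Taking the $c'_i$ to be the images under an isomorphism makes all checks pass.

For each guess there are $O(n^3)$ checks, each reading $O(\log n)$ entries. Each check is therefore a CNF of width $O(\log^2n)$ and size $n^{O(\log n)}$. The circuit is assembled as before.
\end{proof}

\section{Conclusion}

Among constant-depth circuits for \QI{}, generator enumeration is optimal up to a factor $O((\log\log n)^4)$ in the exponent. This factor has two sources in our proof. We spend $\Theta(\log\log n)$ curves on each layer of gates, and the curves need a field of growing size, while a quasigroup of order $n$ accommodates only $O(\log^2n/\log^2q)$ unknowns over $\F_q$ in our reduction.

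\begin{question}
Is $S_d(n)=n^{\Theta(\log n)}$ for every fixed $d\ge4$?
\end{question}

At depth $3$ our bounds differ by roughly a factor $\log n$ in the exponent. The extra factor in the upper bound comes entirely from test (1), which certifies that the guessed elements generate.

\begin{question}
Does \QI{} have depth-$3$ circuits of size $n^{O(\log n)}$?
\end{question}

Finally, our reduction alters many small blocks of a multiplication table independently. Associativity forbids this, so the following question from \cite{CGLW25} appears to need a different approach.

\begin{question}
Does \GpI{} lie outside $\mathsf{AC}^0$?
\end{question}

\end{document}
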